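\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hK}{\widehat{K}}

\title{The number of zero-sum cycles in flexible polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flexible polyhedron is known to contain a cycle of edges whose lengths, taken with suitable signs, add up to zero. We determine how many independent such cycles there must be when no cycle of edges lies on a line. The minimum is three for one degree of freedom, and $k+3$ for $k\ge2$ degrees of freedom. If the edge lengths satisfy only three independent rational relations, then the motion is that of a flexible octahedron. The main tool is a zero-sum theorem for an arbitrary diagonal, which we obtain from the tree of lattices over a discrete valuation ring.
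\end{abstract}

\section*{Introduction}

A polyhedron with triangular faces is flexible if its dihedral angles can be changed continuously while its edge lengths stay the same. There are self-intersecting examples, due to Bricard~\cite{Bricard}, and embedded ones, due to Connelly~\cite{Connelly77}. On the other hand, Gluck~\cite{Gluck} proved that a generic polyhedral sphere is rigid. One would therefore like to know which conditions flexibility imposes on the edge lengths.

Some of these conditions are linear. Vanishing signed sums of edge lengths were found for octahedra by Lebesgue~\cite{Lebesgue}, and for suspensions by Connelly~\cite{Connelly74} and Mikhalev~\cite{Mikhalev}. Gaifullin and Ignashchenko~\cite{GI} proved that the Dehn invariant is constant along a flex. Alexandrov~\cite{Alexandrov} deduced that the edge lengths of a flexible oriented polyhedron satisfy a $\Q$-linear relation; the same argument gives $k$ relations for $k$ degrees of freedom. Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS} proved, for polyhedra of any topology, that an edge whose dihedral angle changes lies on an induced \emph{zero-sum cycle} missing the two vertices opposite to the edge. In~\cite{GGLS2} they showed that, if the faces are non-degenerate and the cycle is not required to be induced, then it can be chosen so that all its dihedral angles change. Recently Li~\cite{Li1,Li2} constructed analogous cycles of ridges in hyperbolic spaces of all dimensions.

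This paper asks how many zero-sum cycles a flexible polyhedron must have. In general the answer is one, because of the butterfly motions of~\cite{GGLS}: a separating cycle is placed on a line, and one of its sides is turned around that line. We show that collinear cycles are the only obstruction to having more, and we find the optimal bound for every number of degrees of freedom. An embedded polyhedron never has a collinear cycle.

Our main result is the following (Theorem~\ref{thm:main}, Proposition~\ref{prop:examples} and Theorem~\ref{thm:octahedron}). A zero-sum cycle always comes with its signs, and zero-sum cycles are called independent if the corresponding linear relations are.

\begin{theoremnonum}
Suppose that a polyhedron with triangular faces, of any topology, moves with $k\ge1$ independent dihedral angles and without collinear cycles. Then it has at least three independent induced zero-sum cycles, and at least $k+3$ if $k\ge2$. For every~$k$ the bound is attained by a polyhedral sphere whose edge lengths satisfy no further $\Q$-linear relation. If the edge lengths satisfy only three independent relations, then the moving edges lie along the twelve edges of a flexible octahedron.
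\end{theoremnonum}

If no two vertices coincide, we obtain at least $k+\frac12(1+\sqrt{8k+1})$ cycles that are independent even as sets of edges modulo~$2$. In particular, an embedded flexible polyhedron has three different induced zero-sum cycles.

The proof rests on an extension of the theorem of~\cite{GGLS} from dihedral angles to arbitrary diagonals (Theorem~\ref{thm:diagonal}): if the distance between two vertices changes, then every chain of faces joining them is crossed by a zero-sum cycle that misses both. For spheres this has an exact converse, which gives the prime factors of the leading coefficient in the equation of a diagonal (Theorem~\ref{thm:leading}).

Here is how three cycles arise. Take a suitable zero-sum cycle, and a vertex~$a$ at which it bends. The distance between the two neighbors of~$a$ must change, so a second cycle passes through~$a$ and misses these neighbors. Moreover, apart from one degenerate situation, the distance from~$a$ to some vertex changes, so a third cycle misses~$a$. The three cycles are independent, as one sees by looking at the edges at~$a$. For several degrees of freedom we combine this with freezing dihedral angles one at a time.

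Section~\ref{sec:tree} contains the algebraic tool. Section~\ref{sec:main} derives from it the theorem on diagonals and the lower bounds. Section~\ref{sec:extremal} treats the extremal polyhedra and the converse.

\section{The tree of lattices}\label{sec:tree}

In this section the vertices of a polyhedron have coordinates in a field with a discrete valuation. We show that a diagonal of infinite length forces a part of the polyhedron to behave like a subset of a line (Proposition~\ref{prop:valued}).

Valuations were applied to flexible polyhedra by Connelly, Sabitov and Walz~\cite{CSW}, and the use of a tree at an ideal point of a curve goes back to Culler and Shalen~\cite{CS}. The idea of attaching a lattice to each face, and of grouping the edges of the polyhedron by the edges of the tree, appears in the work of Li~\cite{Li1,Li2}. To treat arbitrary diagonals, we also keep track of cosets.

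\begin{definition}
A \emph{polyhedron} $K$ is a finite two-dimensional simplicial complex, without isolated vertices, in which each edge lies in exactly two faces. Its graph is denoted by $G=(V,E)$, and $G[W]$ is the subgraph induced by $W\subset V$.

A \emph{gallery} from a vertex $u$ to a vertex $v$ is a sequence of faces $\sigma_0,\dots,\sigma_m$ such that $u\in\sigma_0$, $v\in\sigma_m$, and each $e_i=\sigma_{i-1}\cap\sigma_i$ is an edge. A set of edges \emph{crosses} the gallery if it contains $e_i$ for an odd number of indices~$i$.
\end{definition}

Splitting at repeated vertices and along chords shows the following fact.
\begin{equation}\label{eq:chords}\tag{$\ast$}
\text{As a $1$-chain, every closed walk in $G[W]$ is a sum of oriented induced cycles of $G[W]$.}
\end{equation}

Let $\cO\supset\C$ be a discrete valuation ring with fraction field~$\F$, uniformizer~$t$ and residue field~$\kappa$. We identify the vector $(x,y,z)\in\F^3$ with the matrix
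\[
A=\begin{pmatrix}x&y-\imath z\\ y+\imath z&-x\end{pmatrix},
\]
where $\imath^2=-1$. Then $A^2=q(A)\cdot\mathrm{Id}$, where $q(A)=x^2+y^2+z^2$.

A \emph{lattice} is the $\cO$-span of a basis of $\F^2$. Two homothety classes of lattices are adjacent if they have representatives with $\Lambda\supsetneq\Lambda'\supsetneq t\Lambda$. The resulting graph $\cT$ is a tree. If $\Lambda'\subset\Lambda$ and $\Lambda'\not\subset t\Lambda$, then the path from $[\Lambda]$ to $[\Lambda']$ consists of the classes $[\Lambda'+t^j\Lambda]$ with $j\ge0$. For both facts see \cite[Chapter~II, \S1.1]{Serre}.

\begin{definition}
For a vertex $\xi=[\Lambda]$ of $\cT$ we set $L_\xi=\{A\in\F^3 \mid A\Lambda\subset\Lambda\}$. For an edge $\varepsilon=\{\xi,\xi'\}$ we set $L_\varepsilon=L_\xi\cap L_{\xi'}$.
\end{definition}

\begin{lemma}\label{lem:tree}
The $\cO$-modules $L_\xi$ and $L_\varepsilon$ have the following properties.
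\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $A\in L_\xi$, then $q(A)\in\cO$.
\item If $A\in L_\xi\cap L_{\xi'}$, then $A\in L_\eta$ for every $\eta$ on the path from $\xi$ to $\xi'$.
\item If $p_0,\dots,p_m\in\F^3$ and all $q(p_i-p_j)$ lie in $\cO$, then some $L_\xi$ contains all $p_i-p_j$.
\item There is an additive map $\pi_\varepsilon\colon L_\varepsilon\to\kappa$ such that $\pi_\varepsilon(A)^2$ is the residue of $q(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) holds because $q(A)\Lambda=A^2\Lambda\subset\Lambda$, and (ii) follows from the description of paths. For (iii), put $A_i=p_i-p_0$. The matrices $A_i^2$ and $A_iA_j+A_jA_i$ are scalars from~$\cO$, so the $\cO$-algebra generated by the $A_i$ is a finitely generated $\cO$-module. Applying this algebra to $\cO^2$ gives a lattice preserved by all~$A_i$. For (iv), represent $\varepsilon$ by $\Lambda\supsetneq\Lambda'\supsetneq t\Lambda$, and let $\pi_\varepsilon(A)$ be the scalar by which $A$ acts on the one-dimensional $\kappa$-vector space $\Lambda/\Lambda'$.
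\end{proof}

For a map $\rho$ from $V$ to three-space we write $q_{ab}=q(\rho(a)-\rho(b))$. For an edge $e$ we write $\delta_e=q_{cd}$, where $c$ and $d$ are the vertices opposite to $e$ in its two faces.

\begin{proposition}\label{prop:valued}
Let $\rho\colon V\to\F^3$ satisfy $q_{ab}\in\cO$ for all edges $ab$. Let $u,v$ be vertices with $q_{uv}\notin\cO$, and let $\gamma$ be a gallery from $u$ to~$v$. Then there are a set $W\subset V\setminus\{u,v\}$, a map $\pi\colon W\to\kappa$ and a cycle $C$ in $G[W]$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item for all $a,b\in W$, the element $q_{ab}$ lies in $\cO$ and has residue $(\pi(a)-\pi(b))^2$;
\item $C$ crosses $\gamma$, and so does some induced cycle of $G[W]$;
\item if the Gram determinant of every face is a unit of $\cO$, then $\delta_e\notin\cO$ for all edges $e$ of~$C$.
\end{enumerate}
\end{proposition}
\begin{proof}
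By Lemma~\ref{lem:tree}(iii), we can choose for each face $\sigma$ a vertex $\xi_\sigma$ of $\cT$ such that $L_{\xi_\sigma}$ contains the edge vectors of~$\sigma$. For an edge $e=ab$ with faces $\sigma$ and $\tau$, let $I_e$ be the path from $\xi_\sigma$ to~$\xi_\tau$. By Lemma~\ref{lem:tree}(ii), we have $\rho(a)-\rho(b)\in L_\xi$ for all $\xi$ on~$I_e$.

We define an auxiliary multigraph. Its nodes are the pairs $(\xi,p+L_\xi)$, and its links are the pairs $(\varepsilon,p+L_\varepsilon)$, where $p\in\F^3$. For $\varepsilon=\{\xi,\xi'\}$, this link joins $(\xi,p+L_\xi)$ to $(\xi',p+L_{\xi'})$. Taking $p=\rho(a)$ gives a copy $\cT_a$ of $\cT$ in the multigraph. By Lemma~\ref{lem:tree}(i), the copies $\cT_u$ and $\cT_v$ have no common node.

A face $\sigma$ determines the node $(\xi_\sigma,\rho(a)+L_{\xi_\sigma})$, which is the same for all $a\in\sigma$. For $e=ab$, the copies of $I_e$ in $\cT_a$ and $\cT_b$ coincide, and they join the nodes of the two faces of~$e$. Thus $\gamma$ determines a walk from $\cT_u$ to~$\cT_v$. This walk starts in $\cT_u$ and ends outside it. Hence it traverses an odd number of times some link $(\varepsilon,p+L_\varepsilon)$ that has exactly one end in~$\cT_u$. This link belongs neither to $\cT_u$ nor to $\cT_v$, so the set
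\[
W=\{a\in V\mid\rho(a)\in p+L_\varepsilon\}
\]
contains neither $u$ nor~$v$. The map $\pi(a)=\pi_\varepsilon(\rho(a)-p)$ satisfies~(i).

Let $E_\varepsilon$ be the set of edges $e$ such that $I_e$ contains~$\varepsilon$. It is the boundary modulo~$2$ of the set of faces $\sigma$ with $\xi_\sigma$ on a given side of~$\varepsilon$, so it has even degree at every vertex. An edge of $E_\varepsilon$ has either both endpoints in $W$ or none. Therefore the set $H$ of edges of $E_\varepsilon$ lying in $G[W]$ also has even degrees, and it is an edge-disjoint union of cycles. By the choice of the link, $H$ crosses~$\gamma$. Hence one of these cycles crosses~$\gamma$; we call it~$C$. Together with~\eqref{eq:chords}, this proves~(ii).

Under the hypothesis of (iii), each $\xi_\sigma$ is unique. Otherwise, some $L_{\varepsilon'}$ would contain the edge vectors of~$\sigma$ by Lemma~\ref{lem:tree}(ii), and the residue of their Gram matrix would have rank at most one by Lemma~\ref{lem:tree}(iv). Now let $\delta_e\in\cO$. Lemma~\ref{lem:tree}(iii), applied to the four vertices of the faces $\sigma,\tau$ of~$e$, gives $\xi_\sigma=\xi_\tau$. So $e\notin E_\varepsilon$.
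\end{proof}

\section{Corners and zero-sum cycles}\label{sec:main}

We first state the lower bounds precisely. We then prove the theorem on diagonals, after which the argument uses only elementary geometry and linear algebra.

\begin{definition}
A \emph{realization} of $K$ is a map $\rho\colon V\to\R^3$ whose edge lengths $\lambda_{ab}=\|\rho(a)-\rho(b)\|$ are positive. A cycle is \emph{collinear} if $\rho$ maps its vertices to a line. In particular, a degenerate face is a collinear cycle.

A \emph{relation} is a vector $s\in\Q^E$ with $\sum_e s_e\lambda_e=0$. A \emph{zero-sum cycle} is a cycle together with a relation, called its \emph{sign vector}, whose entries are $\pm1$ on the cycle and $0$ elsewhere.

A semialgebraic set $\cX$ of realizations with the same edge lengths has $k$ \emph{degrees of freedom} if its image under $\delta=(\delta_e)_{e\in E}$ has dimension~$k$.
\end{definition}

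For non-degenerate faces, $\delta_e$ is a non-constant affine function of the cosine of the dihedral angle at~$e$. So $k$ is the number of dihedral angles that vary independently.

\begin{theorem}\label{thm:main}
Let $\cX$ be a semialgebraic set of realizations of a polyhedron, all with the same edge lengths and none with a collinear cycle. Suppose that $\cX$ has $k\ge1$ degrees of freedom.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The sign vectors of the induced zero-sum cycles span a space of dimension at least~$3$, and of dimension at least $k+3$ if $k\ge2$.
\item If the realizations in $\cX$ are injective on~$V$, then there are at least $k+\frac12(1+\sqrt{8k+1})$ induced zero-sum cycles whose edge sets are linearly independent modulo~$2$.
\end{enumerate}
\end{theorem}

\begin{definition}
Consider a set of realizations with the same edge lengths. A pair of vertices is \emph{fixed} if their distance is constant on this set, and an edge $e$ is \emph{moving} if $\delta_e$ is not constant. A \emph{folding} of a cycle is a real function $\pi$ on its vertices such that $|\pi(a)-\pi(b)|=\|\rho(a)-\rho(b)\|$ for every fixed pair $a,b$ of its vertices.
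\end{definition}

A folding makes a cycle into a zero-sum cycle. Indeed, orient the cycle and set
\begin{equation}\label{eq:sign}
s_{ab}=\frac{\pi(b)-\pi(a)}{\lambda_{ab}}\quad\text{for each edge traversed from $a$ to $b$.}
\end{equation}
These numbers are $\pm1$, and the sum $\sum s_e\lambda_e$ telescopes.

\begin{theorem}\label{thm:diagonal}
Consider any set of realizations of a polyhedron with the same edge lengths, on which the distance between the vertices $u$ and $v$ takes infinitely many values. Then every gallery from $u$ to $v$ is crossed by an induced cycle that misses $u$ and $v$ and has a folding. If no face is degenerate, the same holds with ``cycle of moving edges'' in place of ``induced cycle''.
\end{theorem}
\begin{proof}
The Zariski closure of the set in $(\C^3)^V$ contains an irreducible curve on which $q_{uv}$ is not constant. So $q_{uv}$ has a pole at some point of the smooth projective model of the curve. We apply Proposition~\ref{prop:valued} to the local ring of this point, for which $\kappa=\C$. If $a,b$ is a fixed pair, then $q_{ab}$ is constant on the curve. Hence $\pi(a)-\pi(b)=\pm\|\rho(a)-\rho(b)\|$ for all fixed pairs in~$W$. After subtracting a constant, $\pi$ is therefore a folding of any given cycle of $G[W]$. The two claims now follow from items (ii) and (iii) of the proposition.
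\end{proof}

For a gallery of two faces, the first claim is the main theorem of~\cite{GGLS}, and the second gives \cite[Proposition~2.1]{GGLS2}.

We now prepare the proof of Theorem~\ref{thm:main}. The link of a vertex of $K$ is a disjoint union of cycles. We replace each vertex by one copy for each of these cycles, and obtain a closed surface $\hK$, possibly disconnected, with the same edges and faces as~$K$. A realization of $K$ gives one of~$\hK$. No collinear cycle is created, because a cycle of $\hK$ is a closed walk in $G$ without repeated edges, and so contains a cycle of~$G$. Unless stated otherwise, vertices, cycles and galleries in the rest of this section are those of~$\hK$.

\begin{definition}
A \emph{family} is a connected real analytic submanifold $\cN\subset\cX$ on which $\delta$ is an immersion, and on which any two vertices coincide always or never, and any three vertices are collinear always or never.

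An \emph{active cycle} of $\cN$ is a cycle of moving edges together with a folding, both with respect to~$\cN$. We denote by $Z(\cN)\subset\Q^E$ the span of the sign vectors~\eqref{eq:sign} of the active cycles. A \emph{corner} of a cycle is a vertex that is not collinear with its two neighbors on the cycle.
\end{definition}

There is a family of dimension~$k$. Indeed, $\cX$ is a finite union of analytic manifolds, and on one of them $\delta$ has rank $k$ somewhere. So $\delta$ is an immersion on some connected $k$-dimensional analytic submanifold. There each coincidence or collinearity holds either identically or on a closed nowhere dense set, and we pass to a suitable open subset.

If $e$ is a moving edge of~$\cN$, then a small piece of a level set of $\delta_e$ near a regular point is a family $\cN'$ of dimension one less. We say that $\cN'$ is obtained by \emph{freezing}~$e$. Every active cycle of $\cN'$ is an active cycle of $\cN$ and does not contain~$e$.

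\begin{lemma}\label{lem:basic}
In any family the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every moving edge lies on an active cycle. In particular, a family of positive dimension has an active cycle.
\item Vertices of an active cycle that are pairwise fixed are collinear.
\item Every cycle has at least two corners. The vertices on the path between two consecutive corners are collinear and pairwise fixed.
\item The fan of faces between two consecutive moving edges at a vertex moves rigidly.
\item If $a$ is a corner of an active cycle, with neighbors $b$ and $c$, then some active cycle passes through $a$ and misses $b$ and~$c$.
\end{enumerate}
\end{lemma}
\begin{proof}
A family is connected, so a continuous function on it that takes finitely many values is constant. Item (i) is then Theorem~\ref{thm:diagonal} for the two faces of the edge. In (ii), the folding is an isometry from these points to a subset of~$\R$. In (iii), a cycle with at most one corner would be collinear, and the distances on a collinear path are signed sums of its edge lengths. In (iv), all faces of the fan are non-degenerate, and all its interior dihedral angles are constant.

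In (v), the pair $b,c$ is not fixed, by~(ii). We apply Theorem~\ref{thm:diagonal} to a gallery from $b$ to $c$ that turns around~$a$. A cycle crossing this gallery contains an edge at~$a$.
\end{proof}

The next lemma deals with the degenerate situation mentioned in the introduction.

\begin{lemma}\label{lem:cone}
Let $\cN$ be a family of positive dimension, all of whose active cycles pass through a vertex~$a$. Then $\dim Z(\cN)\ge4$, and the realizations in $\cN$ are not injective on the vertices of~$K$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:diagonal}, the vertex $a$ forms a fixed pair with every vertex in its component of~$\hK$. By Lemma~\ref{lem:basic}(ii), every fixed pair on an active cycle is then collinear with~$a$. In particular, every moving edge lies on a line through $\rho(a)$. We call these lines \emph{spokes}.

Let $L$ be a spoke. Take an active cycle $C$ with an edge on~$L$, and normalize its folding by $\pi(a)=0$. Let $\pi'$ be equal to $-\pi$ at the vertices on~$L$, and to $\pi$ elsewhere. If exactly one vertex of a fixed pair of $C$ lies on $L$, then this vertex is located at $\rho(a)$, so $\pi$ vanishes on it. Hence $\pi'$ is again a folding. The difference of the two sign vectors is a non-zero element of $Z(\cN)$ supported on edges lying on~$L$. So $\dim Z(\cN)$ is at least the number of spokes.

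Since $C$ is not collinear, it has a corner at which it passes from $L$ to another spoke. By Lemma~\ref{lem:basic}(ii), the angle between these two spokes is not constant. Around the same corner there are two consecutive moving edges of which exactly one lies on~$L$. By Lemma~\ref{lem:basic}(iv), their angle is constant. Now join two spokes if their angle is constant. We have shown that neither this graph nor its complement has an isolated vertex. Such a graph has at least four vertices.

Finally, every corner lies on two spokes, so it is located at $\rho(a)$. If $\rho$ were injective on~$V$, then the path between two consecutive corners of $C$ would be a closed walk in $G$ without repeated edges, and it would contain a collinear cycle.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $\cN$ be a family of dimension $k\ge1$, and let $a$ be a vertex. Then at least one of the following holds:
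\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item there are $k$ active cycles missing $a$ that are independent modulo~$2$, and hence have independent sign vectors;
\item $\dim Z(\cN)\ge k+3$, and the realizations in $\cN$ are not injective on the vertices of~$K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\cN_0=\cN$. For $i=1,\dots,k$, choose an active cycle $C_i$ of $\cN_{i-1}$, missing $a$ if possible, and obtain $\cN_i$ by freezing an edge $e_i$ of~$C_i$. Then $e_i\notin C_j$ for $j>i$, so the $C_i$ are independent modulo~$2$. If they all miss~$a$, we have~(i). Otherwise all active cycles of $\cN_{k-1}$ pass through~$a$, and Lemma~\ref{lem:cone} applies to this family. The space $Z(\cN_{k-1})$ has dimension at least $4$, and its elements vanish on $e_1,\dots,e_{k-1}$. Adding the sign vectors of $C_1,\dots,C_{k-1}$ gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
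We first show that it suffices to count active cycles. Two copies of a vertex of $K$ form a fixed pair at distance zero. So the folding of an active cycle descends to a function $\pi$ on a set $W\subset V$, with $|\pi(a)-\pi(b)|=\lambda_{ab}$ for all edges of~$G[W]$. Formula~\eqref{eq:sign} defines a linear map on the $1$-chains of $G[W]$. By~\eqref{eq:chords}, the sign vector of the active cycle is thus a sum of sign vectors of induced zero-sum cycles of~$G$. Reducing modulo~$2$ gives the same statement for edge sets.

\smallskip
(a) Let $\cN$ be any family of dimension $k\ge1$, and suppose that $\dim Z(\cN)\le k+2$. We must show that equality holds and that $k=1$.

Let $a$ be a corner of an active cycle $C$, with neighbors $b$ and~$c$. By Lemma~\ref{lem:basic}(v), there is an active cycle $D$ through $a$ that misses $b$ and~$c$. Let $r_a$ be the map that restricts the elements of $Z(\cN)$ to the edges at~$a$. The images of the sign vectors of $C$ and $D$ are non-zero and have disjoint supports, so $r_a$ has rank at least~$2$. By Lemma~\ref{lem:avoid}, its kernel has dimension at least~$k$. Therefore
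\begin{equation}\label{eq:tight}
\dim Z(\cN)=k+2,\qquad \dim\ker r_a=k,\qquad \text{$C$ and $D$ span the image of $r_a$.}
\end{equation}
This already proves $\dim Z(\cN)\ge\dim\cN+2$ for all families of positive dimension.

Assume that $k\ge2$, and obtain $\cN'$ by freezing an edge of $D$ at~$a$. By~\eqref{eq:tight}, every active cycle of $\cN'$ through $a$ contains $ab$ and~$ac$. If there were such a cycle, then $a$ would be one of its corners, and Lemma~\ref{lem:basic}(v) would give an active cycle of $\cN'$ through $a$ that misses~$b$. This is impossible. So all active cycles of $\cN'$ miss~$a$, and $Z(\cN')\subset\ker r_a$. But $\dim Z(\cN')\ge(k-1)+2$, which contradicts~\eqref{eq:tight}.

\smallskip
(b) For a family $\cN$ of dimension $k\ge0$, let $r(\cN)$ be the rank modulo $2$ of its active cycles, and put $x(\cN)=r(\cN)-k$. We prove by induction on $k$ that $x=x(\cN)$ satisfies $x\ge0$ and $k\le\binom x2$, which gives the claim. The case $k=0$ is trivial.

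Let $k\ge1$, let $a$ be a corner of an active cycle, and put $\cN_0=\cN$. As long as $a$ is a corner of an active cycle $C_i$ of $\cN_{i-1}$, we take an active cycle $D_i$ of $\cN_{i-1}$ as in Lemma~\ref{lem:basic}(v), and obtain $\cN_i$ by freezing an edge $e_i$ of $D_i$ at~$a$. The process stops at a family $\cN_j$ with $1\le j\le k$. Let $L$ be the line through one of the two edges of $C_j$ at~$a$.

Consider the following $j+1$ linear forms modulo~$2$: the coordinates of $e_1,\dots,e_j$, and the sum of the coordinates of the edges at $a$ that lie on~$L$. Their values on $D_1,\dots,D_j,C_j$ form a unitriangular matrix. All these forms vanish on the cycles that miss~$a$. They also vanish on the active cycles of $\cN_j$, since none of these has a corner at~$a$. With Lemma~\ref{lem:avoid} we get
\[
r(\cN)\ge j+1+k\qquad\text{and}\qquad r(\cN)\ge j+1+r(\cN_j).
\]
These inequalities say that $j\le x-1$ and $x(\cN_j)\le x-1$. By induction, $k\le j+\binom{x-1}{2}\le\binom x2$.
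\end{proof}

If $K$ is a surface, then $\hK=K$. In this case the proof shows that both bounds also hold for zero-sum cycles of moving edges in place of induced ones.

\section{Extremal polyhedra and a converse}\label{sec:extremal}

We show that Theorem~\ref{thm:main}(a) is optimal, even if all relations are counted. We then describe the polyhedra with only three relations, and conclude with a converse of Theorem~\ref{thm:diagonal}. We use Gluck's theorem~\cite{Gluck} in the following form: the $3|V|-6$ squared edge lengths of a triangulated sphere are algebraically independent polynomials in the coordinates of the vertices.

\begin{proposition}\label{prop:examples}
For every $k\ge1$ there is a triangulated sphere that moves with $k$ degrees of freedom, without collinear cycles, and whose space of relations has dimension $k+3$. There is also an octahedron that moves with one degree of freedom, with no three vertices collinear, and whose space of relations has dimension~$3$.
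\end{proposition}
\begin{proof}
Take the bipyramid over a polygon with $m=k+3$ vertices. Place both apices at the origin, and the other vertices generically. The apices are not adjacent, so no cycle is collinear. The realization covers twice a cone with $2m$ edges. By Gluck's theorem, the lengths of these edges are linearly independent over~$\Q$, so the space of relations of the bipyramid has dimension~$m$. By the same theorem, the nearby cones with the same apex and lengths form a manifold of dimension $3m-2m$. The values $\delta_e$ are invariant under rotations, and they determine the cone up to rotations and finitely many choices. Hence there are $m-3=k$ degrees of freedom.

For the second claim we use Bricard octahedra of type~III, parametrized in the manner of Gaifullin's cross-polytopes of the simplest type~\cite{Gaifullin}. Below, $\{i,j,l\}=\{1,2,3\}$. Let $a_1a_2a_3$ be a triangle in a plane with unit normal~$\nu$. Let $f_i$ be the signed distance in this plane from the line $a_ja_l$, positive at~$a_i$. Let $n_i$ be its gradient, and put $g_{ij}=\langle n_i,n_j\rangle$. For parameters $\alpha_1,\alpha_2,\alpha_3$, set
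\[
X_{ij}=\frac{2\alpha_j(\alpha_i-g_{ij}\alpha_j)}{\alpha_i^2-\alpha_j^2}.
\]
Let $p_j$ be the point of the plane with $f_i(p_j)=X_{ij}f_j(p_j)$ for both $i\ne j$, and put $h_j=f_j(p_j)$. The point
\[
b_j(\tau)=p_j+\frac{2h_j\alpha_j\tau}{1+\alpha_j^2\tau^2}\,(\nu-\alpha_j\tau n_j)
\]
rotates around the line $a_ia_l$. Expanding, we find that $\|b_i-b_j\|^2-\|p_i-p_j\|^2$ equals
\[
\frac{4h_ih_j\tau^2}{(1+\alpha_i^2\tau^2)(1+\alpha_j^2\tau^2)}
\Bigl[(\alpha_i^2X_{ij}+\alpha_j^2X_{ji}-2\alpha_i\alpha_j)+\alpha_i^2\alpha_j^2\tau^2(X_{ij}+X_{ji}-2g_{ij})\Bigr],
\]
and both terms in the square bracket vanish. So the octahedron with opposite vertices $a_j,b_j$ flexes.

For the equilateral triangle of side~$1$ and $\alpha=(1,2,3)$, the points $p_j$ have barycentric coordinates $(24:40:21)$, $(-40:15:48)$ and $(75:168:-40)$. No three of the six vertices are collinear, and this persists for nearby triangles and parameters and for small~$\tau$. We claim that the nine lengths $\|a_i-a_j\|$ and $\|a_l-p_j\|$ are linearly independent as analytic functions of the triangle and of~$\alpha$. Their values are then independent over $\Q$ for a generic choice. So the twelve edge lengths satisfy at most three independent relations, and exactly three by Theorem~\ref{thm:main}.

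To prove the claim, we restrict a linear dependence to the equilateral triangle. There, a point with normalized barycentric coordinates $\beta$ has squared distance $\beta_i^2+\beta_i\beta_j+\beta_j^2$ from~$a_l$. This gives $\|a_l-p_j\|=\pm N_{lj}/(P_jQ_j)$, where
\[
N_{lj}=(\alpha_i^2+\alpha_i\alpha_j+\alpha_j^2)(\alpha_l^2-\alpha_j^2),\quad
P_j=\alpha_i\alpha_l-\alpha_j^2,\quad
Q_j=\alpha_i\alpha_l+2\alpha_j(\alpha_i+\alpha_l)+\alpha_j^2 .
\]
The $P_j$ and $Q_j$ define six distinct smooth conics. So, for each~$j$, the combination of $N_{lj}$ and $N_{ij}$ occurring in the dependence is divisible by $P_jQ_j$. The product $P_jQ_j$ vanishes at $(\alpha_j,\alpha_i,\alpha_l)=(2,1,4)$ and $(2,0,-1)$, where $(N_{lj},N_{ij})$ equals $(84,-84)$ and $(-12,-12)$, respectively. Hence the six coefficients of the lengths $\|a_l-p_j\|$ are zero. The other three are zero because the sides of a triangle vary independently.
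\end{proof}

The bipyramid with $k=1$ has only two induced cycles that admit zero-sum signs, and each of them carries two independent sign vectors. So injectivity cannot be dropped from Theorem~\ref{thm:main}(b). The octahedron shows that (b) is optimal for $k=1$. We do not know the optimal bound for injective realizations when $k\ge2$; chains of $k$ octahedra suggest that it may be~$3k$.

The next theorem shows that octahedra account for all exceptions to the bound of $k+3$ relations.

\begin{theorem}\label{thm:octahedron}
In the situation of Theorem~\ref{thm:main}, suppose that the space of relations has dimension less than $k+3$. Then $k=1$, and for every one-dimensional family $\cN$ there are three pairs of vertices forming an octahedron whose twelve edges have constant lengths and whose three diagonals do not. Every moving edge lies on the line through an edge of this octahedron.
\end{theorem}
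\begin{proof}
We work on~$\hK$. By the proof of Theorem~\ref{thm:main}(a), we have $k=1$, the space $Z(\cN)$ contains all relations, and \eqref{eq:tight} holds at every corner of every active cycle. Let $B$ be the set of all these corners, and let $a\in B$. By \eqref{eq:tight} and Lemma~\ref{lem:avoid}, exactly one active cycle $D_a$, regarded as a set of edges, misses~$a$. Every other active cycle uses at $a$ either the edges $ab,ac$ of $C$, or the edges $ab',ac'$ of~$D$.

\emph{Both possibilities give a corner at $a$.} The four edges above are the only moving edges at~$a$. Since $b,c$ is not a fixed pair, Lemma~\ref{lem:basic}(iv) shows that their cyclic order is $ab,ab',ac,ac'$. Suppose that $b',a,c'$ lie on a line. Then one of $b,c$, say~$b$, is off this line. The two rigid fans adjacent to $ab$ both move with the non-degenerate triangle $abb'$. So $ab$ is not moving, a contradiction.

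\emph{The corners of an active cycle have distinct positions.} If two of them coincide, then the folding takes the same value on them. An arc between them then gives a relation with exactly one non-zero entry at the edges of a corner, contrary to~\eqref{eq:tight}. It follows that the corners of an active cycle are not all on one line, since the cycle would then be collinear.

Partition $B$ into classes $B_1,\dots,B_m$ according to the cycle~$D_a$, and write $D_i$ for the cycle belonging to~$B_i$. The set of corners of $D_i$ is $B\setminus B_i$, and that of any other active cycle is~$B$. By Theorem~\ref{thm:diagonal}, two vertices from different classes form a fixed pair. Here a gallery between them exists because the two active cycles through one of them cannot both miss the other. By Lemma~\ref{lem:basic}(ii), three corners of an active cycle from three different classes are collinear. If such a triple existed, then every further corner would be collinear with two of its members, and all corners would lie on one line. So the corners of an active cycle belong to at most two classes. Hence $m\in\{2,3\}$.

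\emph{The case $m=2$ does not occur.} The set $B_1$ of corners of $D_2$ is not collinear, so it contains a pair $u,v$ that is not fixed. Turning around successive vertices of~$D_2$, we get a gallery from $u$ to $v$ in which every edge $e_i$ has an endpoint on~$D_2$. By Theorem~\ref{thm:diagonal} it is crossed by~$D_1$, so $D_1$ and $D_2$ share a vertex~$w$. This vertex is a constant affine combination of two consecutive corners of $D_1$, which form a fixed pair in~$B_2$. Therefore $w$ forms a fixed pair with every vertex of~$B_1$. By Lemma~\ref{lem:basic}(ii), $w$ is collinear with any two consecutive corners of~$D_2$. So all corners of $D_2$ are located at $\rho(w)$, a contradiction.

Thus $m=3$, and $D_1,D_2,D_3$ are the only active cycles. No two vertices of $B_1$ form a fixed pair. Otherwise Lemma~\ref{lem:basic}(ii), applied to $D_2$ and~$D_3$, would put $B_2\cup B_3$ on the line through them, and $D_1$ would be collinear. By Theorem~\ref{thm:diagonal}, the cycle $D_1$ therefore crosses every gallery between two different vertices of~$B_1$. Suppose that $B_1$ has three elements $x,x',x''$. Concatenating a gallery from $x$ to $x'$, a turn around~$x'$, and a gallery from $x'$ to $x''$, we get a gallery that $D_1$ does not cross. So $|B_1|\le2$. The same arguments apply to $B_2$ and~$B_3$.

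Consecutive corners form fixed pairs, so the corners of each $D_i$ alternate between two classes. They are not collinear, so each class has exactly two elements. Hence $B_1,B_2,B_3$ are the required pairs. All moving edges lie on the cycles $D_i$, which run along the three equators of the octahedron.
\end{proof}

Finally we return to Theorem~\ref{thm:diagonal}. Let $K$ be a triangulated sphere, and let $u,v$ be distinct non-adjacent vertices. Normalize a realization so that one face has vertices $(0,0,0)$, $(\ast,0,0)$ and $(\ast,\ast,0)$, and let $\F$ be the field of rational functions over $\C$ in the remaining $3|V|-6$ coordinates. By Gluck's theorem, $\F$ is a finite extension of the field $\C(\mu)$ generated by the squared edge lengths $\mu_e=\lambda_e^2$. So there is an irreducible polynomial $P\in\C[\mu][T]$, unique up to a constant, with $P(\mu,q_{uv})=0$ for all realizations. Equations of this kind for small diagonals were studied by Sabitov~\cite{Sabitov}.

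For a cycle $C$ with edges $e_1,\dots,e_m$, let
\[
F_C=\prod(\lambda_{e_1}\pm\lambda_{e_2}\pm\dots\pm\lambda_{e_m}),
\]
where the product runs over all $2^{m-1}$ choices of signs. The sign changes of the $\lambda_e$ preserve $F_C$ and permute its factors transitively up to sign. Hence $F_C$ is an irreducible polynomial in~$\mu$.

\begin{theorem}\label{thm:leading}
The irreducible factors of the leading coefficient of $P$ are exactly the polynomials $F_C$, where $C$ is an induced cycle that misses $u$ and $v$ and separates them.
\end{theorem}
\begin{proof}
Let $\varphi$ be an irreducible factor of the leading coefficient. It does not divide all coefficients of~$P$, so $q_{uv}$ is not integral over the discrete valuation ring $\C[\mu]_{(\varphi)}$. Hence some discrete valuation ring $\cO$ of $\F$ lying over this ring does not contain~$q_{uv}$. Proposition~\ref{prop:valued} gives an induced cycle $C$ that misses $u$ and $v$ and crosses a gallery between them, and that therefore separates them. The differences of $\pi$ along $C$ are square roots of the residues of the $\mu_e$, and they add up to zero. So $F_C$ has residue zero, which means that $\varphi$ is a constant multiple of~$F_C$.

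For the converse we use a butterfly motion, as in~\cite{GGLS}. Let $C$ be a cycle as in the statement. Place its vertices at distinct points of a line, and all other vertices generically. Turning one side of $C$ around the line preserves $\mu$ and changes~$q_{uv}$. So all coefficients of $P$ vanish at this~$\mu$, and some factor $F_{C'}$ of the leading coefficient vanishes there. If $C'\neq C$, then $C'$ has a vertex $w$ outside~$C$, because $C$ is induced. Every signed sum of lengths along $C'$ is then a non-constant function of the position of~$w$, so $F_{C'}(\mu)\neq0$ by genericity. Hence $C'=C$.
\end{proof}

\end{document}
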